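\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pub}{\mathrm{pub}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Screening an Informed Seller with Many Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A designer offers a menu of signals to a monopolist who holds private beliefs about the buyer's value. Ichihashi and Smolin showed that with two values, a single public signal attains every pair of buyer surplus and seller profit that a menu attains. We extend this result to any number of values, provided that seller types agree on the distribution of the value conditional on its not being the lowest. For connected spaces of full-support types, this condition is also necessary if the result is to hold after any public news. We then find the order of the worst-case gain from screening. With $m$ seller types, menus can multiply buyer surplus by a factor of order $m$ in general, and of order $\sqrt m$ when types are ordered by likelihood ratio. Both orders are tight.
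\end{abstract}

\section{Introduction}

A regulator or platform that decides which consumer data sellers may use rarely knows what those sellers have already learned. It can apply one data policy to all of them, or it can offer several policies and let each seller choose. The second option is harder to run, so it matters when the choice achieves something, and how much.

Ichihashi and Smolin (2025) answer this question for a buyer with two possible values. Screening the seller is then useless: whatever a menu of signals implements can be implemented by one public signal. They also give an example with three values in which a menu does strictly better. This leaves open how far their result extends, and how costly a uniform policy is when it does not. We address both questions in their model, with an arbitrary finite set of values.

Our first result extends the impossibility of screening. Suppose the seller is privately informed only about how likely the lowest value is. This is automatic with two values. We show that for any number of values and any distribution of types, menus and public signals implement the same welfare outcomes (Proposition \ref{prop:public}). The conclusion also holds for any two types that are ordered by likelihood ratio (Proposition \ref{prop:two}).

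Our second result is a converse. Call a type space screening-proof if screening is useless for every type distribution and after every piece of public news about the value. A connected space of full-support types is screening-proof if and only if its types differ only in the probability of the lowest value (Proposition \ref{prop:necessity}). In particular, once there are three values, it is not enough for private information to be one-dimensional and ordered by likelihood ratio.

Our third result measures what a public signal can lose. With $m$ types and three values, a menu may attain the first-best buyer surplus while the best public signal attains only about $2/m$ of it. The likelihood ratio order improves this substantially. A public signal then secures at least $1/(2\sqrt m)$ of the buyer surplus of any menu, however many values there are. Four values suffice to show that the order $\sqrt m$ cannot be improved (Propositions \ref{prop:upper} and \ref{prop:lower}).

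\paragraph*{Related Literature}
The closest work is Ichihashi and Smolin (2025), whose model we use and whose threshold signal is an ingredient of Proposition \ref{prop:public}. We also rely on the surplus triangle and the greedy decomposition into extremal markets of Bergemann, Brooks, and Morris (2015). Arieli et al.\ (2024) and Deng et al.\ (2026) study public segmentation for a seller with a private cost. The chain segments used below are the counterpart, for private beliefs, of the piecewise extremal markets of Deng et al., and the refinement step in Proposition \ref{prop:two} parallels their decomposition. Those papers concern a single segmentation, whereas we compare it with menus.

We also contribute to the literature on persuading a privately informed receiver. Kolotilin et al.\ (2017) and Guo and Shmaya (2019) show that eliciting the type has no value in two classes of problems with binary actions. Our seller has many actions. Candogan and Strack (2023) show that screening can multiply the designer's payoff by at most the number of types, and that this is attained for suitably chosen payoffs. In our problem payoffs are fixed by monopoly pricing, and ordered beliefs reduce the factor to its square root.

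Finally, the proof of Proposition \ref{prop:upper} bounds a sum of gaps between the allocations of different types. Such sums appear in multiproduct pricing (Hart and Nisan, 2019), as does the use of monotone ratios of valuations (Bergemann et al., 2021).

\section{Model}

The buyer's value lies in $V=\{v_1,\dots,v_n\}$, where $0<v_1<\dots<v_n$. The seller has zero cost. Her type is her belief $\theta\in\Theta\subseteq\Delta(V)$ about the value, and it has distribution $F$. Types have full support, except in Section \ref{sec:lowest}, where this is not needed.

A \emph{signal} specifies a distribution $\pi(\cdot|v)$ of realizations for each value. The designer posts a menu of signals. The seller learns her type, picks a signal, observes its realization, and sets a price $p\in V$. The buyer purchases if $v\ge p$. In equilibrium the seller acts optimally, and she may break ties in any way.

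An \emph{outcome} $(U,\Pi)$ consists of the ex ante buyer surplus and seller profit. Let $\E(F)$ be the set of equilibrium outcomes of all menus. Let $\E^{\pub}(F)$ be the set of \emph{public} outcomes, those of menus with a single signal. The latter set is convex, because the designer can draw a signal at random and announce the draw.

We identify a realization $s$ with its \emph{segment} $x=(\pi(s|v))_{v\in V}$. In segment $x$, type $\theta$ earns
\[
R_\theta(p,x)=p\sum_{v\ge p}\theta(v)x(v)
\]
from price $p$. A finite signal is a collection of segments that sum to $(1,\dots,1)$. A price outside the support of a nonzero segment is never optimal. A segment is \emph{extremal} for a type if every price in its support is optimal for her.

With finitely many types, we may take signals to be finite and pricing to be pure. To do so, make the seller's randomization part of the realization and merge realizations that lead to the same prices. A public signal then consists of one segment for each profile of prices, subject to linear constraints. Hence the type-by-type payoffs attainable by public signals form a polytope.

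\subsection{Discussion of Modeling Assumptions}

\paragraph{Public News.} The result for two values holds whatever the players commonly know about demand. To state the analogous property, take $w\in\R^V_{++}$ and let $\theta^w(v)\propto w(v)\theta(v)$. This is the belief of type $\theta$ after a public event with likelihoods proportional to $w$. We call $\Theta$ \emph{screening-proof} if $\E(F)=\E^{\pub}(F)$ for every $w$ and every distribution $F$ on $\{\theta^w:\theta\in\Theta\}$. The set $V$ is held fixed.

\paragraph{Ordered Types.} Types $\theta_1,\dots,\theta_m$ are \emph{ordered} if $\theta_j(v)/\theta_i(v)$ is nondecreasing in $v$ whenever $i<j$. This is the usual sense in which some sellers are more optimistic than others. With two values, all types are ordered.

\section{Surplus Set Characterization}

The following observation reduces an equivalence result to the construction of two public signals.

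\begin{claim}\label{claim:two}\emph{(Bracketing)}
Let $(U,\Pi)\in\E(F)$. Suppose one public outcome has profit at most $\Pi$ and total surplus at least $U+\Pi$, and another has profit at most $\Pi$ and buyer surplus at most $U$. Then $(U,\Pi)\in\E^{\pub}(F)$.
\end{claim}

\begin{proof}
Full information gives the buyer zero and gives the seller the maximal total surplus. Mix each of the two outcomes with it until profit equals $\Pi$. The first mixture has buyer surplus at least $U$ and the second at most $U$. Some mixture of these two equals $(U,\Pi)$.
\end{proof}

\subsection{Private Information About the Lowest Value}\label{sec:lowest}

Write $L=v_1$ and $V^+=V\setminus\{L\}$. Suppose every type has the form
\begin{equation}\label{eq:line}
\theta=(1-t)\delta_L+tq,\qquad t\in[0,1],
\end{equation}
for a common $q\in\Delta(V^+)$. We may assume that $q$ has full support. Let $L+G_0$ be the optimal uniform-price profit in market $q$, and let $L+G_1$ be the mean of $q$. Then $0<G_0\le G_1$.

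We use two constructions of Bergemann, Brooks, and Morris (2015). The first is their surplus triangle: for each $h\in[G_0,G_1]$, the market $q$ splits into finitely many pieces such that the lowest value in each piece is an optimal price there, and total profit is $L+h$.

The second is their \emph{greedy decomposition}. Remove from $q$ the largest possible multiple of the market that has the same support and makes all prices in that support optimal. Repeat with the remainder until nothing is left. The supports shrink, so a value in the last piece is an optimal price in every piece. Total profit is therefore $L+G_0$.

\begin{proposition}\label{prop:public}\emph{(Public Signals)}
If all types satisfy \eqref{eq:line}, then $\E(F)=\E^{\pub}(F)$ for every $n$ and every $F$.
\end{proposition}

\begin{proof}
Fix a menu and an equilibrium. We may assume that type $t=0$ always sets price $L$, as this changes no payoff.

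\emph{Step 1: The seller's trade-off.} Consider any signal in the menu and any pricing rule. Let $\alpha$ be the probability that a buyer with value $L$ is charged $L$. Let $L+g$ be the expected payment of a buyer drawn from $q$. Type $t$ then earns $tL+(1-t)L\alpha+tg$.

Let $\mathcal K$ be the closed convex hull of the available pairs $(\alpha,g)$. Uniform prices show that $\mathcal K$ contains $(1,0)$ and $(0,G_0)$. So the largest $g$ in $\mathcal K$ is some $\bar g\in[G_0,G_1]$. Define
\[
A(g)=\max\{\alpha:(\alpha,g')\in\mathcal K\text{ for some }g'\ge g\},\qquad g\in[0,\bar g].
\]
This function is continuous, concave and nonincreasing, with $A(0)=1$. The equilibrium pair $(\alpha_t,g_t)$ of type $t$ is optimal for her in $\mathcal K$. Also $g_t\ge0$, because an optimal price above $L$ earns at least as much from values in $V^+$ as $L$ does. Hence $\alpha_t\le A(g_t)$, the point $g_t$ maximizes the concave function
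\[
\Phi_t(g)=(1-t)LA(g)+tg,
\]
and her equilibrium profit is $tL+\Phi_t(g_t)$.

\emph{Step 2: A family of public signals.} Split $q$ into finitely many pieces and choose an optimal price in each. The \emph{excess revenue} of a piece is its optimal revenue minus $L$ times its mass, and it is positive. Suppose the excess revenues sum to $h\le\bar g$.

Lay the pieces along $[0,h)$, spreading each uniformly over an interval whose length is its excess revenue. A buyer with value in $V^+$ sends his position $z$ as the realization. A buyer with value $L$ sends $z\in[0,h)$ with density $-A'(z)$, and he is revealed with the remaining probability $A(h)$.

At $z$, the best price in $V^+$ is the one chosen for that piece. For type $t$, its advantage over price $L$ has density $t+(1-t)LA'(z)=\Phi_t'(z)$. It is therefore optimal for her to set the price of the piece when $z<\min\{g_t,h\}$, and to set $L$ otherwise. Her profit is $tL+\Phi_t(\min\{g_t,h\})$, which is at most her profit under the menu.

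\emph{Step 3: High total surplus.} Use the first construction with $h=\bar g$, and choose the lowest value of each piece as its price. All buyers in $V^+$ trade. A buyer with value $L$ trades with probability $A(g_t)\ge\alpha_t$. Total surplus is thus at least that of the menu.

\emph{Step 4: Low buyer surplus.} Use the greedy pieces in the order in which they are removed, so that $h=G_0$. Choose the highest value of each piece as its price. The buyer then gains only when he is charged $L$. If $g_t\ge G_0$, he gets nothing from type $t$.

Suppose $g_t<G_0$. Let $\nu^*\le q$ be the mass at positions $z<g_t$. Let $\nu\le q$ be the mass that type $t$ charges more than $L$ under the menu. Write $N_k^*$ and $N_k$ for the parts of these masses on $\{v_k,\dots,v_n\}$, with $N^*_{n+1}=N_{n+1}=0$. Under the menu, she cannot gain by replacing all her prices above $L$ with $v_k$. Hence
\[
v_kN_k-LN_2\le g_t\qquad(k=2,\dots,n).
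\]
In the greedy decomposition there are two possibilities for each $k\ge 2$. Either $\nu^*(v_k)=q(v_k)$, or $v_k$ belongs to every piece before position $g_t$, in which case $v_kN_k^*-LN_2^*=g_t$.

We claim that $N_k\le N_k^*$ for all $k$. Otherwise let $\Delta=\max_k(N_k-N_k^*)>0$, and take the largest maximizer $k$. If $\nu^*(v_k)=q(v_k)$, then $N_{k+1}-N^*_{k+1}\ge\Delta$, a contradiction. In the other case $v_k\Delta\le L(N_2-N_2^*)\le L\Delta$, again a contradiction.

It follows that $\sum_v(v-L)\nu(v)\le\sum_v(v-L)\nu^*(v)$. Buyer surplus from type $t$ is at least $t\sum_v(v-L)(q-\nu)(v)$ under the menu, and it equals $t\sum_v(v-L)(q-\nu^*)(v)$ under the public signal. So the public signal gives the buyer weakly less. Claim \ref{claim:two} completes the proof.
\end{proof}

The proof also reduces the Pareto frontier to the binary model. Let $\E_2(H)$ be the set of outcomes when the values are $L$ and $H$ and type $t$ assigns probability $t$ to $H$. Ichihashi and Smolin (2025) characterize this set. Let $\bar t$ be the mean of $t$.

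\begin{corollary}\emph{(Pareto Frontier)}
Under \eqref{eq:line}, the set $\E(F)$ has the same Pareto frontier as
\[
\bigcup_{h\in[G_0,G_1]}\Big[\E_2(L+h)+\big(\bar t\,(G_1-h),0\big)\Big].
\]
\end{corollary}

\begin{proof}
In Step 3, incentives and profits are those of a binary model with $H=L+\bar g$. Buyer surplus is $t(G_1-g_t)$ instead of $t(\bar g-g_t)$. So every outcome is weakly dominated by a point of the union.

Conversely, take $h$ and a public signal of the binary model. Apply it with $V^+$ in the role of $H$. Independently, reveal the buyer's piece in the first construction, assigning buyers with value $L$ to pieces in proportion to excess revenue. The choice between $L$ and the price of the piece is then the same as in the binary model, which yields the corresponding point of the union.
\end{proof}

With two values, Ichihashi and Smolin replicate the entire allocation rule, meaning each value's probability of trade and expected payment. That stronger conclusion does not survive a third value, so Proposition \ref{prop:public} has to be stated for welfare.

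\begin{example}(Allocation Rules)
Let $V=\{1,2,4\}$, with equally likely types $\theta_1=(\frac9{10},\frac1{20},\frac1{20})$ and $\theta_2=(\frac12,\frac14,\frac14)$. They satisfy \eqref{eq:line}. One signal reveals whether $v=1$. Another has segments $(\frac14,1,0)$ and $(\frac34,0,1)$. Type $\theta_1$ earns $\frac{11}{10}$ from the first and $1$ from the second, while $\theta_2$ earns $\frac32$ from both.

Let $\theta_1$ take the first signal and set prices $1$ and $4$. Let $\theta_2$ take the second and set prices $2$ and $4$. Buyer surplus is zero, and a buyer with value $1$ trades with probability $\frac9{14}$.

Under a public signal with zero buyer surplus, both types charge the highest value in each segment. To replicate the allocation rule, each must therefore serve value $1$ with probability $\frac9{14}$. Type $\theta_1$ would earn at most $\frac9{10}\cdot\frac9{14}+\frac6{20}<1$, less than she earns by always charging $1$.\hfill$\square$
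\end{example}

\subsection{Two Ordered Types}

Ordered types admit an analogue of extremal segments, in which different types are indifferent over different ranges of prices. Omitted proofs are in the Appendix.

\begin{claim}\label{claim:chain}\emph{(Chain Segments)}
Let $\theta_1,\dots,\theta_m$ be ordered.
\begin{enumerate}
\item Let $i<j$ and $p<p'$. In any segment, if $j$ weakly prefers $p$ to $p'$, then so does $i$. If $i$ weakly prefers $p'$ to $p$, then so does $j$.
\item Let $T\subseteq V$ be nonempty, and let $v\mapsto j(v)$ be a nondecreasing assignment of its values to types. There is a segment with support $T$ in which each $v\in T$ is optimal for $j(v)$, as is the next value of $T$ above $v$, if there is one. We call it a \emph{chain segment}.
\end{enumerate}
\end{claim}

\begin{proposition}\label{prop:two}\emph{(Two Types)}
Any two ordered types form a screening-proof type space, for every $n$.
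\end{proposition}

The idea is that the optimist's signal can be refined until the pessimist prices efficiently, without changing what either type earns from that signal. Similarly, the pessimist's signal can be refined until the optimist leaves the buyer nothing.

\subsection{General Private Information}

Proposition \ref{prop:two} is a consequence of having very few types. In rich type spaces, condition \eqref{eq:line} is the only way to rule out screening.

\begin{proposition}\label{prop:necessity}\emph{(Screening-Proof Type Spaces)}
Fix $V$, and let $\Theta$ consist of full-support types. If $\Theta$ is screening-proof, then the conditional belief $\theta(\cdot\mid v>v_1)$ takes only finitely many values on $\Theta$. Consequently, a connected $\Theta$ is screening-proof if and only if all its types share this conditional belief.
\end{proposition}

The second statement follows from the first and Proposition \ref{prop:public}, since public news preserves \eqref{eq:line}. The first is proved with three types and three values.

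A public signal must pool the middle value with the other values in the same way for every type. The designer chooses this pooling with the first type in mind. A menu can give the second type a different pooling that leaves her profit unchanged and is less attractive to the third. This lowers the third type's rent at no cost. Such an improvement is available, for a suitable triple, whenever the types hold infinitely many different beliefs about the relative likelihood of two values above the lowest.

\section{Implications for the Value of Screening}

Suppose $F$ has $m$ types. Let $U^*$ and $U^{\pub}$ be the highest buyer surplus in $\E(F)$ and in $\E^{\pub}(F)$. Their ratio measures what buyers lose from a uniform data policy.

\begin{proposition}\label{prop:upper}\emph{(Public Guarantee)}
For every $V$ and $F$, we have $U^*\le m\,U^{\pub}$. If the types are ordered, then
\[
U^*\le2\sqrt m\;U^{\pub}.
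\]
\end{proposition}

The first bound is the observation of Candogan and Strack (2023) that the designer can publish the most valuable signal of the menu.

For the second, consider a type who could take the signal of a more optimistic type. She does not gain by doing so. Hence the buyer surplus she generates is, roughly, at most what that signal would generate plus the extra trade that her own signal permits. The first term is controlled because any signal in the menu can be published. The second is controlled because one public signal, built from chain segments, turns the largest deadweight loss at every value into buyer surplus. Balancing the two terms gives the square root.

\begin{proposition}\label{prop:lower}\emph{(Tightness)}
For every $m$ and $\varepsilon>0$, the following hold:
\begin{enumerate}
\item There are three values and $m$ types for which $U^*/U^{\pub}\ge m/2-\varepsilon$. Moreover, a menu attains efficiency without raising any type's profit above her no-data level.
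\item There are four values and at most $m$ ordered types for which $U^*/U^{\pub}\ge\lfloor\sqrt m\rfloor/2-\varepsilon$.
\end{enumerate}
\end{proposition}

Thus no positive fraction of the optimal buyer surplus can be guaranteed by a public signal uniformly in $m$, even for ordered types. On the other hand, adding values beyond three in the general case, or beyond four in the ordered case, changes the worst case by at most a constant factor.

\section{Conclusion}

The impossibility of screening an informed seller depends on what her information is about. With any number of values, it holds when she is informed only about the lowest value, and among connected type spaces it holds robustly in no other case. Otherwise the worst-case gain from screening grows linearly in the number of types, or as its square root when types are ordered.

Some questions remain. Proposition \ref{prop:necessity} concerns all public news at once, so it does not decide whether screening helps in one given market. We have not classified the disconnected type spaces with finitely many, but more than one, conditional beliefs; Proposition \ref{prop:two} shows that some are screening-proof. The bounds on the value of screening match only up to constant factors.

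\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Arieli, I., Y. Babichenko, O. Madmon, and M. Tennenholtz (2024): ``Robust Price Discrimination,'' arXiv:2401.16942.
\item Bergemann, D., A. Bonatti, A. Haupt, and A. Smolin (2021): ``The Optimality of Upgrade Pricing,'' \emph{Web and Internet Economics (WINE 2021)}.
\item Bergemann, D., B. Brooks, and S. Morris (2015): ``The Limits of Price Discrimination,'' \emph{American Economic Review}, 105, 921--957.
\item Candogan, O. and P. Strack (2023): ``Optimal Disclosure of Information to Privately Informed Agents,'' \emph{Theoretical Economics}, 18, 1225--1269.
\item Deng, Y., Y. Li, W. Tang, and H. Zhang (2026): ``The Limits of Price Discrimination with a Bayesian Seller,'' arXiv:2607.12615.
\item Guo, Y. and E. Shmaya (2019): ``The Interval Structure of Optimal Disclosure,'' \emph{Econometrica}, 87, 653--675.
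\item Hart, S. and N. Nisan (2019): ``Selling Multiple Correlated Goods: Revenue Maximization and Menu-Size Complexity,'' \emph{Journal of Economic Theory}, 183, 991--1029.
\item Ichihashi, S. and A. Smolin (2025): ``Data Provision to an Informed Seller,'' \emph{Games and Economic Behavior}, 153, 131--144; arXiv:2204.08723.
\item Kolotilin, A., T. Mylovanov, A. Zapechelnyuk, and M. Li (2017): ``Persuasion of a Privately Informed Receiver,'' \emph{Econometrica}, 85, 1949--1964.
\end{list}

\section*{Appendix: Proofs Omitted from the Main Text}

\begin{proof}[Proof of Claim \ref{claim:chain}]
Where revenue is positive, $R_{\theta_j}(p,x)/R_{\theta_i}(p,x)$ is an average of $\theta_j/\theta_i$ over values $v\ge p$. It is therefore nondecreasing in $p$, which gives Part 1. In particular, $i$ has an optimal price weakly below any optimal price of $j$, and $j$ has one weakly above any optimal price of $i$.

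For Part 2, put mass one on the highest value of $T$ and work downward. If $v'$ is the next value above $v$, choose $x(v)>0$ so that type $j(v)$ is indifferent between $v$ and $v'$. By Part 1, as the price rises through $T$, the revenue of type $i$ weakly rises along the steps assigned to lower types. It is constant along her own steps, and it weakly falls along the steps assigned to higher types. This proves Part 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Public news preserves the order, so it suffices to consider any $F$ on two ordered types.

\emph{Step 1: Refining a segment.} Fix prices $p_1,p_2$. Let $C$ be the polyhedral cone of nonnegative vectors in which $p_j$ is optimal for type $j$, for $j=1,2$. Every element of $C$ is a finite sum of extreme vectors. We show that in an extreme vector $y$, the lowest value of the support is optimal for type 1 and the highest is optimal for type 2.

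Let $O_j$ be the set of optimal prices of type $j$ in $y$. Put $c=\max O_1$ and $T=O_1\cup O_2$. Let $y'$ be the chain segment on $T$ that assigns values below $c$ to type 1 and the others to type 2. In $y'$, type 1 is indifferent among the prices in $O_1$, and type 2 is indifferent among the prices in $T$ that are at least $c$.

Suppose $O_2$ contains some $p<c$. In $y$, type 2 weakly prefers $p$ to $c$, and type 1 weakly prefers $c$ to $p$. So the average of $\theta_2/\theta_1$ over $v\ge p$ equals its average over $v\ge c$. Hence this ratio is constant on the support of $y$ from $p$ upward. It follows that type 2, like type 1, is indifferent between $p$ and $c$ in $y'$.

Thus each type is indifferent in $y'$ among all her optimal prices in $y$. Therefore $y\pm\epsilon y'\in C$ for small $\epsilon$. By extremality $y$ is proportional to $y'$, and the assertion follows from Claim \ref{claim:chain}.

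\emph{Step 2: Two public signals.} Fix a menu and an equilibrium. Take the signal of type 2. In each segment, fix her equilibrium price and an optimal price of type 1, and split the segment as in Step 1. Publish the result. Let type 2 price as before, and let type 1 charge the lowest value in each segment. Type 1 is now efficient. She earns what she would have earned by taking the signal of type 2, which is at most her equilibrium profit. So total surplus weakly rises and profit weakly falls.

Next refine the signal of type 1 in the same way. Let her price as before, and let type 2 charge the highest value in each segment. Buyer surplus and profit both weakly fall. Claim \ref{claim:two} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:necessity}]
Suppose the conditional belief takes infinitely many values. Then there are $M<H$ in $V\setminus\{v_1\}$ such that $\theta(H)/\theta(M)$ takes infinitely many values. Let $L=v_1$.

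\medskip\noindent\emph{Step 1: Reduction to three values.} We absorb $w$ into the segments, so a signal is a collection of segments that sum to $w$. Rescaling a type amounts to changing her probability. It suffices to find three types, a vector $w$ supported on $\{L,M,H\}$, positive weights on the types, and a linear function of $(U,\Pi)$ for which some menu beats every public signal.

Indeed, give each remaining value a small weight in $w$, and reveal those values in every signal of the menu. The seller's choice of signal is unaffected, and the value of the menu changes continuously. The public optimum is upper semicontinuous in $w$, because limits of feasible points of its linear program are feasible. So the gap persists.

We use two systems of coordinates, one for each side of the surplus set. Each has a default price $o$ and an opposite price $e$. We normalize $\theta(o)=1$ and write $\eta=\theta(e)$ and $\beta=\theta(M)$. A segment $x$ has coordinates $(a,b,y)$ as follows:
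\[
\begin{array}{c|cc|c|ccc}
\text{side}&o&e&(a,b,y)&k&\lambda&\mu\\\hline
\text{right}&H&L&\big(Lx_L,\ Mx_M,\ (H-L)x_H\big)&\frac LM&0&\frac{H-M}{H-L}\\[3pt]
\text{left}&L&H&\big((H-L)x_H,\ (M-L)x_M,\ Lx_L\big)&\frac{-L}{M-L}&\frac{M-L}{H-L}&1
\end{array}
\]
Let $u(p)$ be the seller's revenue from $p$ minus her revenue from $o$. Let the \emph{benefit} $B(p)$ be the increase in total surplus relative to $o$ on the right side, and the decrease in buyer surplus relative to $o$ on the left side. On both sides $u(o)=B(o)=0$, and
\begin{align*}
u(e)&=\eta a+k\beta b-y,& B(e)&=\eta a+\beta b,\\
u(M)&=\lambda\eta a+\beta b-\mu y,& B(M)&=\lambda\eta a+\beta b.
\end{align*}
The \emph{rent} $r(x)=\max_pu(p)$ is nonnegative and sublinear in $x$. Define
\[
\omega=\frac{\mu-\lambda}{1-\mu k}>0,\qquad \xi^-=\frac{(1-k)\omega}{1-\lambda},\qquad \xi^+=1+(1-k)\omega .
\]
Direct computation gives $1+k\omega>0$ and $\xi^+>1$. It also gives $\xi^-=1-M/H$ on the right side and $\xi^-=1$ on the left. The full-support extremal segment of a type is proportional to $(1,\omega\eta/\beta,\eta(1+k\omega))$.

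\medskip\noindent\emph{Step 2: A criterion for screening.} Take three types. Call one of the coordinates $a,b$ \emph{scarce} and the other \emph{abundant}. Let $\hat x$ be the abundant coordinate of $x$. Let $\tau_j$ be type $j$'s coefficient on it, so $\tau_j$ is $\eta_j$ or $\beta_j$. Suppose $\tau_1<\tau_2<\tau_3$, and fix $0<\varphi\le\tau_2/\tau_1-1$. Define
\[
\mathcal L(x)=\varphi B_1(x)-r_2(x),\qquad J(x)=r_3(x)-r_2(x)-(\tau_3-\tau_2)\hat x,
\]
where $B_1(x)$ is the largest benefit among type 1's optimal prices. Let $\mathcal Z$ be the set of segments with scarce coordinate $1$ and $r_1=0$. We claim that a menu beats every public signal, for some $w$ and some objective, if there are $X,X'\in\mathcal Z$ such that:
\begin{enumerate}
\item[(i)] $X$ is the unique maximizer of $\mathcal L$ on $\mathcal Z$;
\item[(ii)] in both $X$ and $X'$, type 2 has an optimal price with the full benefit $\eta_2a+\beta_2b$;
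\item[(iii)] $J(X')<J(X)$;
\item[(iv)] $\varphi=\tau_2/\tau_1-1$ or $r_2(X')\le r_2(X)$.
\end{enumerate}

Let $w$ have scarce coordinate $\epsilon$, abundant coordinate $1$, and a large coordinate $y$. Write $B_j$ and $r_j$ for totals over the segments that type $j$ faces. With weights $(f_1,f_2,f_3)=(\varphi K^2,K-1/K,1/K)$, consider
\[
\sum_jf_j(B_j-Kr_j)=-\varphi K^3r_1+K^2(\varphi B_1-r_2)+KB_2-(r_3-r_2)+\frac{B_3-B_2}{K}.
\]
This is an affine function of $(U,\Pi)$. Public payoffs form a polytope. So for large $K$ it suffices to find a menu that beats every public signal in the lexicographic order of
\[
\big(-r_1,\ \ \varphi B_1-r_2,\ \ B_2,\ \ -(r_3-r_2)\big).
\]

A segment with scarce coordinate zero offers at most one relevant alternative to the default price. Denote by $S(z,c)$ the segment of this kind in which the alternative gives type $j$ the revenue gain $\tau_jz-c$ and the benefit $\tau_jz$.

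Consider a public signal with $r_1=0$. Each of its segments $S(z,c)$ has $\mathcal L\le0$, because $\varphi\tau_1\le\tau_2-\tau_1$. Hence $\varphi B_1-r_2\le\epsilon\mathcal L(X)$. By (i), equality requires every segment with a positive scarce coordinate to be a multiple of $X$. If type 2 also yields the full benefit, she leaves the default price in every $S(z,c)$ with $z>0$. Then so does type 3, and
\begin{equation}\label{eq:publicrent}
r_3-r_2=\tau_3-\tau_2+\epsilon J(X).
\end{equation}

We now build a menu. Choose the smallest $\zeta\ge0$ with $\rho:=r_2(X)+(\tau_2-\tau_1)\zeta\ge r_2(X')$. By (iv), $\zeta=0$ unless $\varphi=\tau_2/\tau_1-1$. Put $z=1-\epsilon\hat X'$.
\begin{itemize}
\item The first signal consists of $\epsilon X$, of $\epsilon S(\zeta,\tau_1\zeta)$, and of the remainder.
\item The second consists of $\epsilon X'$, of $S\big(z,\tau_2z-\epsilon(\rho-r_2(X'))\big)$, and of the remainder.
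\end{itemize}
Since $y$ is large, every type keeps the default price in both remainders.

Let $\epsilon$ be small. Type 1 has zero rent from both signals. She takes the first and breaks ties toward higher benefit. Type 2 has rent $\epsilon\rho$ from both. She takes the second and, by (ii), yields the full benefit. Type 3 has rent $O(\epsilon)$ from the first signal and $\epsilon\rho+\tau_3-\tau_2+\epsilon J(X')$ from the second, so she takes the second.

The menu thus has $r_1=0$ and $\varphi B_1-r_2=\epsilon\mathcal L(X)$, and $B_2$ is maximal. By (iii), its value of $r_3-r_2$ is smaller than \eqref{eq:publicrent}. This proves the criterion.

\medskip\noindent\emph{Step 3: Three configurations that meet the criterion.} Suppose $\beta_1<\beta_2<\beta_3$. For $i<j$ let
\[
\xi_{ij}=\frac{\eta_j/\eta_i-1}{\beta_j/\beta_i-1}.
\]
Rescale $a$ and $b$ so that $\eta_1=\beta_1=1$, and write $\eta=\eta_2$ and $\beta=\beta_2$.

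In configurations (A) and (B) below, $a$ is scarce and $\varphi=\beta-1$, so (iv) holds. We first bound $\mathcal L$ on $\mathcal Z$. If type 1 sets the default price, then $\mathcal L\le0$. If she sets $M$, then $r_2\ge u_2(M)-u_1(M)$ gives $\mathcal L\le\lambda(\beta-\eta)$. The segments of $\mathcal Z$ in which she can set $e$ are
\[
X(b)=(1,b,1+kb),\qquad 0\le b\le\omega.
\]
On them, the inequality $r_2\ge u_2(e)$ gives
\begin{equation}\label{eq:Lbound}
\mathcal L(X(b))\le\beta-\eta+(1-k)(\beta-1)b,
\end{equation}
which is strictly increasing in $b$. The inequality $r_2\ge u_2(M)$ gives another upper bound, with slope $-(1-\mu k)<0$. Each bound is attained when the corresponding price is optimal for type 2.

Therefore $X=X(b^*)$ satisfies (i) if three conditions hold. Price $e$ is optimal for type 2 in $X$. Either $b^*=\omega$, or $M$ is optimal for her as well. Finally, $\mathcal L(X)>\max\{0,\beta-\eta\}$.

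\smallskip\noindent\emph{(A) Either side, with $\xi^-<\xi_{12}<\xi^+$ and $\xi_{13}>\xi^-$.} Take $X=X(\omega)$, which is extremal for type 1. For $j=2,3$ we have $\eta_j>1$, so $u_j(M)>0$ in $X$. Moreover,
\begin{equation}\label{eq:atomega}
u_j(e)-u_j(M)=(1-\lambda)(\beta_j-1)(\xi_{1j}-\xi^-)\quad\text{in }X(\omega).
\end{equation}
So types 2 and 3 strictly prefer $e$. By \eqref{eq:Lbound}, $\mathcal L(X)=(\beta-1)(\xi^+-\xi_{12})$, which is positive and exceeds $\beta-\eta$. Thus (i) holds.

Let $X'=X+\delta(0,1,1/\mu)$ for small $\delta>0$. The added segment gives type 1 no rent, so $X'\in\mathcal Z$. Types 2 and 3 still set $e$. Hence (ii) holds, and $J(X')-J(X)=-(1-k)(\beta_3-\beta_2)\delta<0$.

\smallskip\noindent\emph{(B) Either side, with $\xi_{12},\xi_{23}\le\xi^-$, where type 1 strictly prefers $o$ to $e$ in the extremal segment of type 2. On the left side, also $0<\xi_{23}<1$.} Start from the extremal segment of type 2, with $a=1$. Lower $y$ while keeping $u_2(e)=u_2(M)$, that is, keeping $(1-k)\beta b+(1-\mu)y$ constant. Then $b$ strictly rises on the right side and is constant on the left. In both cases $u_1(e)$ and $u_2(e)$ rise at least as fast as $y$ falls.

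Stop when $u_1(e)=0$, at a point $X=(1,b^*,1+kb^*)$. There $u_2(e)=u_2(M)>0$. Also $b^*\ge\omega\eta/\beta$, strictly on the right side. Along $X(b)$, the difference $u_2(e)-u_2(M)$ is strictly decreasing in $b$, and it is nonpositive at $\omega$ by \eqref{eq:atomega}. So $b^*\le\omega$. Since $\xi_{12}\le1$, we have $\mathcal L(X)>\beta-\eta\ge0$. Thus (i) holds.

In $X$, type 3 has
\[
u_3(e)-u_3(M)=(1-\lambda)(\eta_3-\eta)-(1-k)(\beta_3-\beta)b^* .
\]
This is negative, because
\[
(1-\lambda)(\eta_3-\eta)\le(1-k)(\beta_3-\beta)\,\omega\eta/\beta\le(1-k)(\beta_3-\beta)b^*.
\]
The first inequality is $\xi_{23}\le\xi^-$ and is strict on the left side. The second is strict on the right side. In addition, $u_3(M)>u_2(M)>0$, since $\lambda=0$ on the right and $\eta_3>\eta$ on the left. So type 3 strictly prefers $M$.

Let $X'=X(b^*-\delta)$ for small $\delta>0$. Type 3 still sets $M$, and type 2 strictly prefers $e$, so (ii) holds. At both $X$ and $X'$,
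\[
J=\lambda(\eta_3-\eta)-\big(u_2(e)-u_2(M)\big).
\]
Hence $J(X')<J(X)$.

\smallskip\noindent\emph{(C) The left side, with $\xi_{12}>\xi^+$ and $\xi_{23}>1$.} The three types are ordered, and $\eta_1<\eta_2<\eta_3$. Let $b$ be scarce, and take $\varphi$ slightly above $\beta-1$, so that $\varphi<\eta-1$. Consider $(a,1,y)\in\mathcal Z$. If type 1 sets the default price, then $\mathcal L\le0$. If she sets $M$, then $y=\lambda a+1$ and
\[
\mathcal L\le(\varphi-\beta+1)-\lambda(\eta-1-\varphi)a .
\]
If she sets $e$, then $a\ge1/\omega$ and
\[
\mathcal L\le\varphi-k(\beta-1)-(\eta-1-\varphi)/\omega .
\]
At $\varphi=\beta-1$ the last bound equals $(\beta-1)(\xi^+-\xi_{12})/\omega<0$, so it is negative for our $\varphi$ too. The segment $X=(0,1,1)$ attains $\mathcal L=\varphi-\beta+1>0$ and therefore satisfies (i). Types 2 and 3 set $M$ in $X$, and $J(X)=\beta_3-\beta>0$.

Let $X'$ be the extremal segment of type 2 with $b=1$. By Claim \ref{claim:chain}, price $L$ is optimal for type 1 and price $H$ for type 3. So $X'\in\mathcal Z$ and $J(X')=k(\beta_3-\beta)<0$. Condition (ii) holds because $a=0$ in $X$ and $e$ is optimal for type 2 in $X'$. Condition (iv) holds because $r_2(X')=0$.

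\medskip\noindent\emph{Step 4: Finding a configuration.} Choose infinitely many types with distinct ratios $\theta(H)/\theta(M)$, and order them by this ratio. For $\theta$ preceding $\theta'$, let $\ell_v=\theta'(v)/\theta(v)$, so that $\ell_M<\ell_H$. Let
\[
\bar\ell=\Big(1-\frac LM\Big)\ell_L+\Big(\frac LM-\frac LH\Big)\ell_M+\frac LH\,\ell_H .
\]
In the extremal segment of $\theta$, the revenues of $\theta'$ from prices $L$ and $H$ are in the ratio $\bar\ell:\ell_H$. Each pair falls into exactly one of four cases.
\begin{enumerate}
\item $\ell_L<\ell_M$. Use the left side, with $\theta$ as the earlier type. Then $\xi=(\ell_H-\ell_L)/(\ell_M-\ell_L)>1$. Give the pair one of three colors, according to the sign of $\xi-\xi^+$.
\item $\ell_L\ge\ell_M$ and $\bar\ell<\ell_H$. Use the right side, with $\theta'$ as the earlier type. Then $\xi=(\ell_H/\ell_L-1)/(\ell_H/\ell_M-1)\le1$. Give the pair one of two colors, according to whether $\xi>\xi^-$.
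\item $\bar\ell>\ell_H$, which implies $\ell_L>\ell_H$. Use the left side, with $\theta'$ as the earlier type. Then $\xi=(\ell_L/\ell_H-1)/(\ell_L/\ell_M-1)\in(0,1)$. This is one color.
\item $\bar\ell=\ell_H$. This is the last color.
\end{enumerate}
By Ramsey's theorem, there are three types whose three pairs have the same color.

Two colors are impossible. First, suppose $\xi_{12}=\xi_{23}=\xi^+$ in Case 1. Then
\[
\Big(\frac{\eta_3}{\eta_1}-1\Big)-\xi^+\Big(\frac{\beta_3}{\beta_1}-1\Big)=\xi^+(\xi^+-1)\Big(\frac{\beta_2}{\beta_1}-1\Big)\Big(\frac{\beta_3}{\beta_2}-1\Big)>0,
\]
so $\xi_{13}\ne\xi^+$. Second, suppose two consecutive pairs fall in Case 4. Normalize their ratios so that $\ell_H=\ell'_H=1$. Both ratios are below one at $M$ and above one at $L$. The weighted mean of $\ell\ell'-1$ equals that of $(\ell-1)(\ell'-1)$, which is positive. So the outer pair is not in Case 4.

Each remaining color gives a configuration of Step 3. Case 1 gives (A) if $\xi<\xi^+$ and (C) if $\xi>\xi^+$. Case 2 gives (A) if $\xi>\xi^-$ and (B) otherwise. Case 3 gives (B). Hence $\Theta$ is not screening-proof.
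\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Rescale $\theta_j(v)$ to be the joint probability of type $j$ and value $v$. Write $P=U^{\pub}$. Fix a menu and an equilibrium, and let $U_j$ be the buyer surplus generated by type $j$. Publishing her signal shows that $U_j\le P$, which gives the first bound.

Now let the types be ordered. Let $p_j$ be the lowest optimal price of type $j$ without data. It is nondecreasing in $j$ by Claim \ref{claim:chain}. Let $U_j^0$ be the buyer surplus at that price, so that $\sum_jU_j^0\le P$. Define the deadweight losses
\[
d_j(v)=v\,\theta_j(v)\mathbf 1\{v<p_j\},\qquad D(v)=\max_jd_j(v).
\]
For $i<j$ and $v<v'$, the order of the types and of the prices $p_j$ gives
\begin{equation}\label{eq:tp}
d_j(v')\,d_i(v)\ge d_j(v)\,d_i(v').
\end{equation}

\emph{Step 1: $\sum_vD(v)\le P$.} Assign each $v<p_m$ to the largest $j$ that maximizes $d_j(v)$, and assign every other value to type $m$. This assignment $j(\cdot)$ is nondecreasing. Indeed, suppose $v<v'<p_m$ and $j=j(v)>i=j(v')$. Then $d_j(v)\ge d_i(v)>0$, so \eqref{eq:tp} gives $d_j(v')\ge d_i(v')$, contrary to the choice of $i$.

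Starting from $(1,\dots,1)$, repeatedly remove the largest possible multiple of the chain segment on the remaining support. This produces a public signal with at most $n$ segments.

No $v<p_m$ is the highest value of any of these segments. Otherwise all the mass above $v$ would lie in earlier segments, each of which contains $v$. Price $v$ would be optimal for $j(v)$ in each of them. It would then earn her at least as much without data as the higher price $p_{j(v)}$, contrary to the definition of $p_{j(v)}$.

In each segment $x$, let type $i$ charge the lowest value assigned to her, if there is one. Consider the values of the segment that are assigned to her, other than the highest value of the segment. By Claim \ref{claim:chain}, the next value above them is also an optimal price for her. Moving down from it leaves her profit unchanged and raises total surplus by $\sum v\theta_i(v)x(v)$, summed over those values. So she generates at least this much buyer surplus. Summing over types and segments gives at least $\sum_vD(v)$.

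\emph{Step 2: A bound on gaps.} Let $a_j(v)\in[0,1]$ be the probability that value $v$ trades with type $j$ under the menu, and put $a_{m+1}=0$. For $I\subseteq\{1,\dots,m\}$ and $i\in I$, let
\[
\gamma_i=\min\big\{d_i\cdot(a_i-a_j):\ j\in I\cup\{m+1\},\ j>i\big\}.
\]
We claim that $\sum_{i\in I}\max\{\gamma_i,0\}\le P$.

Let $i_1<\dots<i_r$ be the types with $\gamma_i>0$, and put $i_{r+1}=m+1$. For $v<p_m$ write $d_{i_l}(v)=\kappa_lD(v)e_l(v)$, where $\kappa_l\in(0,1]$ is chosen so that $\max_ve_l(v)=1$. Set $e_0=0$. Each $d_{i_l}\cdot(a_{i_l}-a_{i_{l+1}})$ is at least $\gamma_{i_l}>0$, so dividing it by $\kappa_l$ weakly increases it. Summation by parts gives
\[
\sum_l\gamma_{i_l}\le\sum_{v<p_m}D(v)\sum_{l=1}^ra_{i_l}(v)\big(e_l(v)-e_{l-1}(v)\big).
\]
Fix $v$ and $l$, and take $v^*$ with $e_l(v^*)=1$. The vectors $e_l$ inherit \eqref{eq:tp}. If $v^*\le v$, this gives $e_l(v)\ge e_{l'}(v)$ for all $l'<l$. If $v^*\ge v$, it gives the same for all $l'>l$. Thus $l\mapsto e_l(v)$ is single-peaked, and its increases sum to at most one. The claim follows from Step 1.

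\emph{Step 3: Incentives.} Let $c_j(v)$ be the expected surplus of a buyer with value $v$ who faces type $j$, and put $c_{m+1}=0$. For $j>i$, type $i$ can take the signal of $j$ and charge the smaller of $j$'s price and $p_i$. For $j=m+1$, let her always charge $p_i$.

Under this deviation, a buyer with $v<p_i$ pays $va_j(v)-c_j(v)$ in expectation. A buyer with $v\ge p_i$ pays at least $p_i-c_j(v)$. So she earns at least
\[
\Pi_i^0+d_i\cdot a_j-\theta_i\cdot c_j,
\]
where $\Pi_i^0$ is her profit without data. Her equilibrium profit is total surplus minus $U_i$, which is at most $d_i\cdot a_i+\Pi_i^0+U_i^0-U_i$. Therefore
\begin{equation}\label{eq:ic}
U_i\le U_i^0+d_i\cdot(a_i-a_j)+\theta_i\cdot c_j .
\end{equation}

If the signal of $j$ is published, every $i<j$ is willing to set weakly lower prices than $j$. Hence
\begin{equation}\label{eq:publish}
U_j+\sum_{i<j}\theta_i\cdot c_j\le P .
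\end{equation}

\emph{Step 4: Sampling.} Apply \eqref{eq:ic} to each $i\in I$, with the $j$ that attains $\gamma_i$. By Step 2,
\[
\sum_{i\in I}U_i\le\sum_{i\in I}U_i^0+P+\sum_{i,j\in I,\ i<j}\theta_i\cdot c_j .
\]
Include each type in $I$ independently with probability $\sigma=1/\sqrt m$, and take expectations. With $U=\sum_jU_j$, inequality \eqref{eq:publish} gives
\[
\sigma U\le\sigma P+P+\sigma^2(mP-U).
\]
Thus $U\le\sqrt m\,P\,(2+\sigma)/(1+\sigma)\le2\sqrt m\,P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We specify joint probabilities of types and values up to a common factor, which does not affect the ratio. In both parts $K>2$ is fixed before $\delta\to0$. We write $x_k=x(v_k)$ and $|x|=\sum_kx_k$.

\emph{Part 1.} Let $V=\{1,2,2+\delta\}$ and $\theta_j=(1,K^j,K^{m+1-j})$ for $j=1,\dots,m$. Signal $j$ consists of the segment $(1,K^{-j}/2,K^{j-m-1}/2)$ and the remainder. For small $\delta$, every type prefers price $2$ to $2+\delta$ in all these segments.

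In the first segment of signal $j$, the gain of type $i$ from price $1$ over price $2$ is $1-(K^{i-j}+K^{j-i})/2$. This is nonpositive, and it is zero for $i=j$. So no signal raises any type's profit. Let type $j$ take signal $j$ and price efficiently. She generates buyer surplus of at least $1$, so $U^*\ge m$.

Now consider a segment $x$ of a public signal. A type $j$ who charges $1$ has $K^jx_2+K^{m+1-j}x_3\le x_1$. The buyer surplus she generates is the left side plus $O(\delta)|x|$. Every other type generates $O(\delta)|x|$. Summing two geometric series over types, and then summing over segments, gives
\[
U^{\pub}\le\frac{2K}{K-1}+O(\delta).
\]
Let $\delta\to0$ and then $K\to\infty$.

\emph{Part 2.} Let $N=\lfloor\sqrt m\rfloor$. There are $N^2$ types, and type $j$ belongs to group $G(j)=\lceil j/N\rceil$. Let
\[
V=\{1,\ 1+\delta,\ 1+\delta+\delta^2,\ 1+\delta+\delta^2+\delta^3\},\qquad
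\theta_j=\Big(\frac1N,\ 1,\ \frac{K^{G(j)}}{\delta},\ \frac{K^j}{\delta^2}\Big).
\]
The types are ordered, because $G(j)$ and $j-G(j)$ are nondecreasing. Fix $\lambda\in(0,1)$, and take $K$ so large that $\lambda K>1$ and $K^{-1/2}<(1-\lambda)/N$.

For $G=1,\dots,N$, put $z_G=1-G/N$. Signal $G$ consists of the segments
\[
\big(1,\ 0,\ \lambda K^{-G}/N,\ 0\big),\qquad\big(0,\ z_G,\ 0,\ K^{-NG-1/2}\big),
\]
and the remainder. Measure profit relative to always charging $v_3$. As $\delta\to0$, the remainder contributes nothing, and the gain of type $j$ from signal $G$ converges to
\[
\frac1N\max\big\{1-\lambda K^{G(j)-G},\,0\big\}+\max\big\{z_G-K^{j-NG-1/2},\,0\big\}.
\]
For $G=G(j)$, this is at least $(1-\lambda)/N+z_{G(j)}-K^{-1/2}>z_{G(j)}$. For $G>G(j)$, it is at most $1/N+z_G\le z_{G(j)}$. For $G<G(j)$, it is zero.

So for small $\delta$, each type takes the signal of her group and charges $v_1$ in its first segment. She generates buyer surplus of at least $\lambda/N$. Hence $U^*\ge\lambda N$.

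Now consider a segment $x$ of a public signal. We bound buyer surplus according to the price.
\begin{itemize}
\item A type who charges $v_3$ or $v_4$ generates $O(\delta)|x|$.
\item A type $j$ who charges $v_2$ generates $K^jx_4+O(\delta)|x|$. Comparison with price $v_3$ gives $K^jx_4\le v_2x_2$. These terms sum to at most $v_2x_2K/(K-1)$, up to $O(\delta)|x|$.
\item For a type $j$ who charges $v_1$, put $y_j=K^{G(j)}x_3+K^jx_4/\delta$. She generates at most $(1+\delta+\delta^2)(y_j+\delta x_2)$. Comparison with price $v_2$ gives $y_j\le x_1/N$. Since $y_{j+N}\ge Ky_j$, summing within each of the $N$ residue classes of $j$ gives $\sum y_j\le x_1K/(K-1)$.
\end{itemize}
Summing over segments yields $U^{\pub}\le2K/(K-1)+O(\delta)$. Let $\delta\to0$, then $K\to\infty$, and then $\lambda\to1$.
\end{proof}

\end{document}
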